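\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\cN}{\mathcal N}
\newcommand{\mek}{\preccurlyeq}
\newcommand{\res}{{\restriction}}
\newcommand{\Eo}{\mathrel{\mathsf E_0}}
\newcommand{\lex}{_{\mathrm{lex}}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\nm}{\mathfrak n}

\begin{document}

\title{A short proof of the linearization theorem\\ for analytic order relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kanovei's theorem that an analytic quasi-order either
contains a copy of the anti-lexicographic order $\le_0$ or has a definable
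linearization by transfinite binary sequences. All clauses of the theorem are
proved, including those on constructible codes and on
$\mathbf\Delta^1_2$ linearizations in antichains of $2^{<\omega_1}$. The
underlying dichotomy needs only Lusin's separation theorem and Baire category.

\medskip\noindent
Introduction\dotfill\pageref{int}\\
\ref{prel}. Preliminaries\dotfill\pageref{prel}\\
\ref{di}. Configurations and the dichotomy\dotfill\pageref{di}\\
\ref{emb}. From a pattern to an embedding\dotfill\pageref{emb}\\
\ref{cod}. Constructible codes and the general case\dotfill\pageref{cod}\\
\ref{spe}. The special cases: compression to an antichain\dotfill\pageref{spe}\\
References\dotfill\pageref{refs}
\end{abstract}

\section*{Introduction}\label{int}

Szpilrajn's extension theorem provides every quasi-order with a
linearization.\footnote{\textbf{Notation.} A \emph{quasi-order} $\mek$ is a
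reflexive and transitive relation. We write $x\approx y$ for $x\mek y\mek x$,
and $[x]$ for the $\approx$-class of $x$. A map $f$ into a linear order is
\emph{monotone} if $x\mek y$ implies $f(x)\le f(y)$. It is a
\emph{linearization} if moreover $f(x)=f(y)$ implies $x\approx y$. An
\emph{antichain} in $2^{<\omega_1}$ is a set of sequences none of which properly
extends another. Antichains and the sets $2^\alpha$ are ordered
lexicographically. Concatenation is written as juxtaposition, and
$\cN=\omega^\omega$.}
It gives no information about the definability of the result. Two examples show
what a definable version has to allow for.

\begin{example}
For $a,b\in2^\omega$, let $a\Eo b$ mean that $a$ and $b$ differ in finitely many
places. Let $a\le_0b$ mean that $a=b$, or that $a\Eo b$ and $a(m)<b(m)$ at the
last place $m$ where they differ. Neither $\Eo$ nor $\le_0$ has a Borel
linearization. Kanovei \cite{kb} proved that every Borel quasi-order without one
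contains a copy of $\le_0$ in the sense of (II) below.
\end{example}

\begin{example}
Let $|x|$ be the ordinal coded by $x\in\cN$, or $\infty$ if $x$ codes no
ordinal. The analytic quasi-order $|x|\le|y|$ is total, so it fails (II). It has
a strictly increasing $\omega_1$-chain, so it has no linearization in $2^\alpha$
with $\alpha$ countable.
\end{example}

Thus sequences of unbounded countable length, or of length $\omega_1$, are needed
in the analytic case. Our subject is the main theorem of \cite{ka}; see also the
journal version \cite{kj}.

\begin{theorem}[Kanovei {\cite[Theorem 2]{ka}}]\label{main}
Let $z\in\cN$ and let $\mek$ be a $\Sigma^1_1(z)$ quasi-order on $\cN$. At least
one of the following holds.
\begin{enumerate}
\item[\rm(I)] There is a linearization $h:\cN\to2^{\omega_1}$ such that each map
$x\mapsto h(x)\res\gamma$, $\gamma<\omega_1$, is Borel and has an
$\omega_1$-Borel code in $L[z]$. Moreover, there is a linearization $h'$ which is
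$\mathbf\Delta^1_2$ in the codes and takes its values in an antichain of
$2^{<\omega_1}$, provided that
\begin{enumerate}
\item[\rm(a)] every class $[x]$ is Borel, or
\item[\rm(b)] the universe is a set-generic extension of $L[z_0]$ for some real
$z_0$.
\end{enumerate}
\item[\rm(II)] There is a continuous injection $F:2^\omega\to\cN$ such that
$F(a)\mek F(b)$ whenever $a\le_0b$, and $F(a)\not\mek F(b)$ whenever
$\neg(a\Eo b)$.
\end{enumerate}
\end{theorem}

For equivalence relations this contains the Ulm-type dichotomies of Hjorth and
Kechris \cite{hk} in case (a), and of Kanovei \cite{kg} in case (b).

\subsection*{Earlier proofs}

The proof in \cite{ka} forces over $L$ with consistent infinitary theories, and
uses three derived forcings to obtain a splitting system. It then needs an
absoluteness lemma for (II), a reflection lemma for quasi-orders, and separate
definitions of the linearization in cases (a) and (b). The Borel case has a
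Gandy--Harrington proof \cite{kb} and a classical proof due to Miller
\cite{ml,mb}. The latter passes through a two-graph version of the
$\mathbb G_0$ dichotomy, proved by a transfinite derivative, and does not concern
the codes or the antichain in (I).

Several ideas below are borrowed. Doubling a large set of finite configurations
is Bernshteyn's method for the $\mathbb G_0$ dichotomy \cite{be}; see also
\cite{mw}. Edges along a dense sequence of pairs, followed by a category
argument, are as in Miller's work, and a block construction like that of
Section~\ref{emb} also occurs in \cite[Section 6]{ka}. Refining a monotone map by
an invariant separating set goes back to \cite{hms}. Section~\ref{cod} uses the
forcing form of the Vaught transform \cite{va}, as in Stern's absoluteness
principle (see \cite{hj}). Representing a class in a generic extension of a model
built from its invariants comes from \cite{hk,kg,ka}. Comparison digits are used
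to produce antichains in \cite[Section 8]{ka} and in the compression lemma of
\cite{kl}.

\subsection*{Organization of the proof}

The main simplification is the choice of ideal in Section~\ref{di}: a set of
configurations is small if one Borel monotone map is nonconstant on each of them.
Inequivalent pairs enter only at the first level of the construction, and all
later levels are handled by the same application of separation. No colourings or
derivatives occur. The argument separates an arbitrary analytic set of
inequivalent pairs, so no reflection lemma is needed either.

If separation by a monotone map fails, we obtain an object called a pattern, and
Section~\ref{emb} derives (II) from it. Otherwise Section~\ref{cod} moves the
separating maps into $L[z]$, which gives $h$. Section~\ref{spe} obtains $h'$ by
one construction that serves both (a) and (b).

\section{Preliminaries}\label{prel}

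Fix trees $T,U$ on $\omega\times\omega\times\omega$, recursive in $z$, such that
$\mek$ and $\approx$ are the projections of $[T]$ and $[U]$ to the first two
coordinates. We obtain $U$ from $T$ by pairing witnesses, and interpret both
relations in other models by means of these trees.

For an ordinal $\nu$, let $C_\nu$ be the set of pairs $(x,y)$ for which the
section $U(x,y)$ is well-founded of rank less than $\nu$. The sets $C_\nu$,
$\nu<\omega_1$, are Borel, and their union is the complement of $\approx$. By the
boundedness theorem \cite{ke}, each analytic set disjoint from $\approx$ is
contained in one of them.

\subsection{Monotone maps and separation}

A map $f$ \emph{separates} a set $G\subseteq\cN^2$ if $f(x)\ne f(y)$ for all
$(x,y)\in G$. Initial segments and well-ordered concatenations of monotone maps
into sets $2^\alpha$ are monotone. A \emph{Borel monotone map} will always have
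values in some $2^\alpha$ with $0<\alpha<\omega_1$.

\begin{lemma}\label{sep}
Let $R$ be an analytic quasi-order on $\cN$, and let $X,Y$ be analytic sets with
$(X\times Y)\cap R=\emptyset$. Then some $R$-upward closed Borel set contains $X$
and is disjoint from $Y$.
\end{lemma}

\begin{proof}
The downward closure $Y'$ of $Y$ is analytic and disjoint from $X$. If an
analytic set is disjoint from $Y'$, then so is its upward closure, which is again
analytic. Lusin's theorem therefore gives Borel sets $B_n$ disjoint from $Y'$
such that $B_0\supseteq X$ and $B_{n+1}$ contains the upward closure of $B_n$.
Take $\bigcup_nB_n$.
\end{proof}

\subsection{Absoluteness}

The following standard facts (see \cite{je}) are used only in Sections \ref{cod}
and \ref{spe}. All forcing is set forcing, and $\HC$ is the set of hereditarily
countable sets of $V$.

\begin{enumerate}
\item[(A1)] $\Sigma^1_1$ statements are absolute for transitive models of a
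sufficiently large finite part of ZFC (Mostowski). $\Sigma^1_2$ statements are
absolute between $V$, its generic extensions, and their inner models
(Shoenfield). In particular $\mek$ is a quasi-order in all of the latter models
that contain $z$.

\item[(A2)] A true $\Sigma_1$ statement with parameters in $\HC$ holds in $\HC$
(L\'evy). So a $\Sigma_1(z)$ function sends arguments in $\HC$ to values in
$\HC$. If it is defined on all reals, then the relation ``$w$ codes the value at
$x$'' is $\Delta^1_2(z)$; that is, the function is $\Delta^1_2(z)$ \emph{in the
codes}.

\item[(A3)] If $\Phi$ is $\Sigma^1_1$ or $\Pi^1_1$, then ``$Q$ forces
$\Phi(\tau)$'' is a $\Delta_1$ property of $Q$ and $\tau$. Indeed, by Mostowski's
theorem it has the same truth value in $V$ and in every transitive model of a
sufficiently large finite part of ZFC containing $Q$ and $\tau$.

\item[(A4)] If $V$ is a generic extension of an inner model $M$ of ZFC by a
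complete Boolean algebra $\mathbb B$, and $u\in V$ is a set of ordinals, then $V$
is a generic extension of $M[u]$ by a forcing of size at most $|\mathbb B|$ (the
intermediate model theorem).
\end{enumerate}

\section{Configurations and the dichotomy}\label{di}

Fix a recursive sequence of strings $s_n,t_n\in2^n$ such that for all
$s,t\in2^{<\omega}$ there is $n\ge1$ with $s\subseteq s_n$ and $t\subseteq t_n$.

\begin{definition}
A \emph{pattern} is a continuous map $\varphi:2^\omega\to\cN$ such that:
\begin{enumerate}
\item[(P1)] $\varphi(0c)\not\approx\varphi(1c)$ for all $c\in2^\omega$;
\item[(P2)] for each $n\ge1$ there is a continuous $\psi_n:2^\omega\to\cN$ with
\[
(\varphi(s_n0c),\,\varphi(t_n1c),\,\psi_n(c))\in[T]\quad\text{for all }c\in2^\omega.
\]
\end{enumerate}
\end{definition}

Condition (P2) implies $\varphi(s_n0c)\mek\varphi(t_n1c)$. The witnesses $\psi_n$
are included so that the existence of a pattern is a $\Sigma^1_2(z)$ statement.

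\begin{proposition}\label{dich}
If there is no pattern, then every analytic set $G\subseteq\cN^2$ disjoint from
$\approx$ is separated by a Borel monotone map.
\end{proposition}

\begin{proof}
Let $T_0$ be a tree whose body projects onto $G$, and put $T_k=T$ for $k\ge1$.
For $n\ge1$, an \emph{$n$-configuration} consists of \emph{vertices}
$x_s\in\cN$, for $s\in2^n$, and \emph{witnesses} $w_{k,r}\in\cN$, for $k<n$ and
$r\in2^{n-k-1}$, such that
\begin{equation}\label{conf}
(x_{s_k0r},\,x_{t_k1r},\,w_{k,r})\in[T_k].
\end{equation}
The $n$-configurations form a closed subset $K_n$ of a finite power of $\cN$, and
$K_1=[T_0]$.

Fixing the last digit of the indices $s$ and $r$ to be $0$ or $1$ splits an
$(n+1)$-configuration into two \emph{halves} $a,b\in K_n$. One witness
$w=w_{n,\emptyset}$ is left over, and the only further constraint is
\[
(x_{s_n}(a),\,x_{t_n}(b),\,w)\in[T].
\]
For $A\subseteq K_n$, let $A^+$ be the set of $(n+1)$-configurations with both
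halves in $A$.

Call $A\subseteq K_n$ \emph{small} if there is a Borel monotone map which, for
each $a\in A$, is nonconstant on the vertices of $a$. Otherwise call $A$
\emph{large}. By concatenation, the small sets form a $\sigma$-ideal. The
proposition asserts that $K_1$ is small.

\begin{claim}
If $A\subseteq K_n$ is Borel and large, then so is $A^+$.
\end{claim}

Clearly $A^+$ is Borel. Suppose that $f$ witnesses that it is small. Let $A'$ be
the Borel set of those $a\in A$ on whose vertices $f$ is constant, and put
\[
X=\{x_{s_n}(a):a\in A'\},\qquad Y=\{x_{t_n}(a):a\in A'\}.
\]
Let $x\mathrel Ry$ mean that $x\mek y$ and $f(x)=f(y)$. If
$x_{s_n}(a)\mathrel Rx_{t_n}(b)$ with $a,b\in A'$, then $a$ and $b$ are the
halves of a member of $A^+$ on whose vertices $f$ is constant, which is
impossible. So Lemma~\ref{sep} gives an $R$-upward closed Borel set
$B\supseteq X$ disjoint from $Y$.

Append to $f(x)$ the digit $1$ if $x\in B$ and the digit $0$ otherwise. The new
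map is Borel, and it is monotone because $B$ is $R$-upward closed. It is
nonconstant on each member of $A\setminus A'$, as $f$ is, and it distinguishes
$x_{s_n}(a)$ from $x_{t_n}(a)$ for $a\in A'$. Hence $A$ is small. This proves the
claim.

\medskip
Now suppose that $K_1$ is large. Each Borel subset of $K_n$ splits into countably
many Borel pieces on which the first $n$ digits of every vertex and witness are
constant. By the claim we can choose large, hence nonempty, pieces
$A_n\subseteq K_n$ of this kind with $A_{n+1}\subseteq A_n^+$.

Let $\bar x_s,\bar w_{k,r}\in\omega^n$ be the initial segments common to the
members of $A_n$. Since halves of members of $A_{n+1}$ lie in $A_n$, we have
$\bar x_s\subset\bar x_{si}$ and $\bar w_{k,r}\subset\bar w_{k,ri}$ for $i<2$.
Thus
\[
\varphi(c)=\bigcup_{n\ge1}\bar x_{c\res n},\qquad
\psi_k(c)=\bigcup_m\bar w_{k,c\res m}
\]
define continuous maps. By \eqref{conf}, every initial segment of
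$(\varphi(s_k0c),\varphi(t_k1c),\psi_k(c))$ lies in $T_k$. For $k=0$ this gives
$(\varphi(0c),\varphi(1c))\in G$, hence (P1). For $k\ge1$ it gives (P2). So there
is a pattern.
\end{proof}

\section{From a pattern to an embedding}\label{emb}

\begin{proposition}\label{embed}
If there is a pattern $\varphi$, then {\rm(II)} holds.
\end{proposition}

\begin{proof}
Write $N_s=\{a\in2^\omega:s\subset a\}$. Define $a\mathrel Rb$ by
$\varphi(a)\mek\varphi(b)$. This quasi-order is analytic, so it has the Baire
property.

\medskip\noindent\emph{Step 1: $R$ is meager.}
Suppose first that $R$ is comeager in a box $N_s\times N_t$ and meager in a box
$N_{s'}\times N_{t'}$. Choose $n,m\ge1$ such that $(s_n,t_n)$ extends $(s',s)$
and $(s_m,t_m)$ extends $(t,t')$. For comeager many $(c,d)$ we have
\[
s_n0c\ \mathrel R\ t_n1c\ \mathrel R\ s_m0d\ \mathrel R\ t_m1d,
\]
the outer relations by (P2) and the middle one by the choice of $s,t$. By
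transitivity, $R$ is comeager in
$N_{s_n0}\times N_{t_m1}\subseteq N_{s'}\times N_{t'}$, a contradiction.

Hence $R$ is meager or comeager. If it were comeager, then comeager many $(c,d)$
would satisfy $ic\mathrel Rd\mathrel Ric$ for both $i<2$. This would give
$\varphi(0c)\approx\varphi(1c)$, contrary to (P1).

\medskip\noindent\emph{Step 2: the map $F$.}
Take symmetric dense open sets $O_0\supseteq O_1\supseteq\cdots$ in
$2^\omega\times2^\omega$ whose intersection misses $R$. The set
$\{(a,b):\varphi(a)=\varphi(b)\}$ is closed and contained in $R$, hence nowhere
dense, so we may assume that it misses $O_0$.

We define strings $\pi(r)$ for $r\in2^{<\omega}$, with length depending only on
the length of $r$. Put $\pi(\emptyset)=\emptyset$. Given $\pi$ on $2^n$, finitely
many successive extensions produce strings $v_0,v_1$ with
\[
N_{\pi(r)v_0}\times N_{\pi(r')v_1}\subseteq O_n\quad\text{for all }r,r'\in2^n.
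\]
Extend them further so that $\pi(1^n)v_0=s_k$ and $\pi(0^n)v_1=t_k$ for some
$k\ge1$. In particular $v_0$ and $v_1$ now have equal length. Put
$\pi(ri)=\pi(r)v_ii$ for $r\in2^n$ and $i<2$.

Let $\pi(a)=\bigcup_n\pi(a\res n)$ for $a\in2^\omega$, and let
$F=\varphi\circ\pi$, a continuous map. If $a(n)\ne b(n)$, then
$(\pi(a),\pi(b))\in O_n$. So $F$ is injective, and $F(a)\not\mek F(b)$ whenever
$a$ and $b$ differ infinitely often.

With $k$ as chosen at stage $n$, the points $\pi(1^n0c)$ and $\pi(0^n1c)$ have
the forms $s_k0d$ and $t_k1d$ for the same $d$. Hence
$F(1^n0c)\mek F(0^n1c)$ by (P2). The passage from $1^n0c$ to $0^n1c$ is binary
addition of one, and if $a\le_0b$ then finitely many such steps lead from $a$ to
$b$. Therefore $F(a)\mek F(b)$.
\end{proof}

\emph{For the rest of the proof we assume that there is no pattern}, and we
establish (I).

\section{Constructible codes and the general case}\label{cod}

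\subsection{Codes}

Enumerate the basic clopen subsets of $\cN$ recursively as $I_k$,
$2\le k<\omega$, and call these integers $k$ \emph{atoms}. Every set $e$ codes a
set of reals, by $\in$-recursion:
\[
B(e)=I_e\ \text{ if $e$ is an atom},\qquad
B(e)=\bigcup_{d\in e}\bigl(\cN\setminus B(d)\bigr)\ \text{ otherwise}.
\]
Thus $\{e\}$ codes a complement and $\{\{e_j\}:j\in J\}$ codes a union. This is
a compact notation for infinitary propositional formulas, and the relation
$x\in B(e)$ is absolute. The \emph{$\omega_1$-Borel codes in $L[z]$} are the codes
in $L[z]\cap\HC$; they need not be countable in $L[z]$.

A \emph{map code} is a nonempty sequence
$e=\langle e_\gamma:\gamma<\alpha\rangle$. It defines $f_e:\cN\to2^\alpha$ by
letting $f_e(x)(\gamma)=1$ iff $x\in B(e_\gamma)$. Call $e$ \emph{$\nu$-good} if
the statement
\begin{equation}\label{good}
f_e\text{ is monotone and separates }C_\nu
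\end{equation}
holds in $V$ and in all its generic extensions.

In a model where $e$ is hereditarily countable and $\nu$ is countable,
\eqref{good} is $\Pi^1_1$ in $z$ and a real coding $e$ and $\nu$. So it passes
from such a model to all larger models. It also passes from any model to smaller
ones containing $z$ and $e$. It follows that $e$ is $\nu$-good iff \eqref{good}
is forced by collapsing the transitive closure of $\{e,\nu\}$ to $\omega$: given
any extension of $V$, perform the collapse over it. By (A3), goodness is a
$\Delta_1(z)$ property of $e$ and $\nu$.

\begin{proposition}\label{codes}
For every ordinal $\nu$ there is a $\nu$-good map code in $L[z]$.
\end{proposition}

\begin{proof}
Let $P=(\omega\cup\nu)^{<\omega}$ be the collapse, and let $g$ be $P$-generic
over $V$. By (A1) there is no pattern in $L[z][g]$, and $C_\nu$ is Borel there.
Apply Proposition~\ref{dich} in that model. After restricting $P$ below a
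condition, we obtain a sequence of names
$\langle\sigma_\gamma:\gamma<\alpha\rangle\in L[z]$ which is forced over $L[z]$
to be a hereditarily countable map code satisfying \eqref{good}.

Let $V'$ be $V$ or any generic extension of $V$. For $g$ generic over $V'$, write
$f^g$ for the map coded by $\langle\sigma_\gamma^g:\gamma<\alpha\rangle$. By
$\Pi^1_1$ absoluteness, $f^g$ is monotone and separates $C_\nu$ in $V'[g]$. For
$p\in P$ and a name $\sigma\in L[z]$, define in $V'$
\[
S(p,\sigma)=\{x\in\cN:p\Vdash\check x\in B(\sigma)\}.
\]
By the definition of $B$, we have $x\in S(p,\sigma)$ iff every $q\le p$ has an
extension $r$ such that one of the following holds:
\begin{enumerate}
\item[(i)] for some atom $k$, $r\Vdash\sigma=\check k$ and $x\in I_k$;
\item[(ii)] $r$ forces that $\sigma$ is not an atom, and there is
$(\tau,r')\in\sigma$ with $r\le r'$ such that $x\notin S(r'',\tau)$ for all
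$r''\le r$.
\end{enumerate}
The forcing statements in (i) and (ii) are absolute and do not mention $x$. So
recursion on $\sigma$, carried out in $L[z]$, assigns to each $S(p,\sigma)$ a code
that does not depend on $V'$.

Well-order $P$ in $L[z]$, and order $\alpha\times P$ lexicographically, with
$\alpha$ as the leading coordinate. Define
\[
f(x)(\gamma,p)=1\iff x\in S(p,\sigma_\gamma).
\]
Identifying $\alpha\times P$ with its order type, we see that $f$ has a map code
in $L[z]$. We check \eqref{good} in $V'$.

If $f(x)$ and $f(y)$ agree on $\gamma\times P$, then for each $\beta<\gamma$ the
same conditions force $\check x\in B(\sigma_\beta)$ and
$\check y\in B(\sigma_\beta)$. Hence $f^g(x)\res\gamma=f^g(y)\res\gamma$ for every
$g$. The case $\gamma=\alpha$ shows that $f$ separates $C_\nu$.

Now let $x\mek y$, and let $(\gamma,p)$ be the first place where $f(x)$ and
$f(y)$ differ. For every $g$, the monotone map $f^g$ agrees on $x$ and $y$ below
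$\gamma$, so $f^g(x)(\gamma)\le f^g(y)(\gamma)$. Thus $x\in S(p,\sigma_\gamma)$
implies $y\in S(p,\sigma_\gamma)$, and $f(x)<\lex f(y)$.
\end{proof}

\subsection{The linearization $h$}

Let $e^\nu$ be the least $\nu$-good map code in the canonical well-ordering of
$L[z]$. Since goodness is $\Delta_1(z)$, the function $\nu\mapsto e^\nu$ is
$\Sigma_1(z)$. Let
\[
H(x)=f_{e^0}(x)\,f_{e^1}(x)\cdots f_{e^\nu}(x)\cdots
\]
be the concatenation over all ordinals $\nu$, and call $f_{e^\nu}(x)$ its
\emph{$\nu$th block}. In generic extensions we define $H$ by the same codes. It
is monotone there too, and its $\nu$th block separates $C_\nu$.

Each map $x\mapsto H(x)\res\delta$ has a code in $L[z]$ which is a $\Sigma_1(z)$
function of $\delta$. By (A2), this code is in $\HC$ when $\delta<\omega_1$, and
the blocks with $\nu<\omega_1$ have countable length. Hence
\[
h(x)=H(x)\res\omega_1
\]
is monotone and separates every $C_\nu$ with $\nu<\omega_1$. So $h$ is a
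linearization with the codes required in the first assertion of (I).

\section{The special cases: compression to an antichain}\label{spe}

In case (b), replace $z$ by a real coding $z$ and $z_0$, and form $H$ from this
real. By (A4), $V$ is then a generic extension of $L[z]$.

A \emph{real name} is a pair $\nm=(Q,\tau)$, where $Q$ is a forcing and $\tau$ is
a $Q$-name forced to belong to $\cN$. Write $\nm\mek x$ if $Q$ forces
$\tau\mek\check x$, and $x\mek\nm$ if $Q$ forces $\check x\mek\tau$. Say that
$\nm$ \emph{represents} $x$ if both hold. These notions are $\Delta_1(z)$ by
(A3). By (A1), the set $\{x:\nm\mek x\}$ is upward closed, the set
$\{x:x\mek\nm\}$ is downward closed, and two reals represented by the same name
are equivalent.

\subsection{Representing a class}

\begin{lemma}\label{rep}
Let $x\in\cN$. Suppose that $[x]$ is Borel, or that $V$ is a generic extension of
$L[z]$. Then for some ordinal $\delta$, a real name in $L[z,H(x)\res\delta]$
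represents $x$.
\end{lemma}

\begin{proof}
Once $\delta$ is chosen, we write $u=H(x)\res\delta$ and $W=L[z,u]$.

\medskip\noindent\emph{Case (a): $[x]$ is Borel.}
By boundedness, $\{x\}\times(\cN\setminus[x])\subseteq C_\nu$ for some
$\nu<\omega_1$. Choose $\delta<\omega_1$ beyond the $\nu$th block. Then
\[
\forall y\ \bigl(H(y)\res\delta=u\ \Longrightarrow\ y\approx x\bigr).
\]
This statement is $\mathbf\Pi^1_2$, so it remains true in generic extensions of
$V$.

Let $Q\in W$ be a collapse which makes $u$ and the code of $H\res\delta$
hereditarily countable over $W$. For any $g$ that is $Q$-generic over $V$, the
$\mathbf\Sigma^1_1$ statement $\exists y\,(H(y)\res\delta=u)$ is true in $V[g]$,
as $x$ shows, and hence in $W[g]$. By the maximal principle in $W$, there is a
name $\tau\in W$ for such a $y$. Then $(Q,\tau)$ represents $x$.

\medskip\noindent\emph{Case (b): $V$ is a generic extension of $L[z]$ by
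$\mathbb B$.}
Take an infinite cardinal $\kappa\ge|\mathbb B|$, and choose $\delta$ beyond all
blocks with $\nu<\kappa^+$. By (A4), $V$ is a generic extension of $W$ by a
forcing $Q$ of size at most $\kappa$. Let $\tau\in W$ be a $Q$-name for $x$.
Restricting $Q$ below a condition, we may assume that it forces over $W$ that
$\tau\in\cN$ and $H(\tau)\res\delta=\check u$.

Now let $g$ be $Q$-generic over $V$, and put $y=\tau^g$. Then
$H(y)\res\delta=H(x)\res\delta$, so $(x,y)\notin C_\nu$ for all $\nu<\kappa^+$.
But the ordinal $\kappa^+$ of $V$ is still uncountable in $V[g]$. Hence $U(x,y)$
is ill-founded, that is, $x\approx y$. So $(Q,\tau)$ represents $x$.
\end{proof}

\subsection{Compression}

We compare $x$ with successive names, and stop when one of them represents $x$.

\begin{lemma}\label{comp}
Suppose that the conclusion of Lemma~\ref{rep} holds for every real $x$. Then
there is a linearization $h'$, $\Delta^1_2(z)$ in the codes, whose range is an
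antichain in $2^{<\omega_1}$.
\end{lemma}

\begin{proof}
Regard $H(x)$ as a class of ordinals and form the relative constructible
hierarchy $L[z,H(x)]$. This model includes every $L[z,H(x)\res\delta]$. Let
$\nm_\xi(x)$ be the $\xi$th element in its canonical well-ordering. That element
appears by level $\xi+1$ of the hierarchy, so \emph{it depends only on
$H(x)\res\xi$}. It is also a $\Sigma_1(z)$ function of $x$ and $\xi$.

Define a triple of binary digits $b_\xi(x)=\langle H(x)(\xi),i,j\rangle$ by
\begin{align*}
i=1&\iff \nm_\xi(x)\text{ is a real name and }\nm_\xi(x)\mek x,\\
j=0&\iff \nm_\xi(x)\text{ is a real name and }x\mek\nm_\xi(x).
\end{align*}
The triple ends in $1,0$ exactly when $\nm_\xi(x)$ represents $x$. By hypothesis
this happens for some $\xi$. Let $\xi(x)$ be the least such ordinal, and put
\[
h'(x)=b_0(x)\,b_1(x)\cdots b_{\xi(x)}(x).
\]
This is a $\Sigma_1(z)$ function defined on all reals. By (A2), its values lie in
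$2^{<\omega_1}$ and it is $\Delta^1_2(z)$ in the codes. In each value, the last
triple and no other ends in $1,0$. So the range is an antichain.

Suppose that $x\mek y$ and $h'(x)\ne h'(y)$. There is then a least
$\xi\le\min\{\xi(x),\xi(y)\}$ with $b_\xi(x)\ne b_\xi(y)$. The earlier triples
give $H(x)\res\xi=H(y)\res\xi$, whence $\nm_\xi(x)=\nm_\xi(y)$. Each digit of
$b_\xi(x)$ is now at most the corresponding digit of $b_\xi(y)$. For the first
digit this is the monotonicity of $H$. For the other two it is the upward and
downward closure noted above. Thus $h'(x)<\lex h'(y)$.

Finally, suppose that $h'(x)=h'(y)$. Then $\xi(x)=\xi(y)=\xi$ and
$\nm_\xi(x)=\nm_\xi(y)$. This name represents both reals, so $x\approx y$.
\end{proof}

Lemmas \ref{rep} and \ref{comp} give the second assertion of (I). Hence (I) holds
if there is no pattern, and by Proposition~\ref{embed}, (II) holds if there is
one. This completes the proof of Theorem~\ref{main}.\qed

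\subsection{Two complements}

Neither of these remarks is used above.

\begin{remark}
Theorem 5 of \cite{ka} concerns two quasi-orders ${\mek}\subseteq{\mek'}$, where
$\mek$ and the complement of $\mek'$ are the projections of trees $T$ and $S$ on
$\omega\times\omega\times\lambda$, $\lambda<\omega_1$. It has the same proof. Let
$G$ be the complement of the equivalence relation of $\mek'$, and replace (P1) by
the requirement that $(\varphi(0c),\varphi(1c))\in G$ with a continuous witness.
The proof of Proposition~\ref{dich} supplies this witness, namely $\psi_0$. In
Proposition~\ref{embed}, let $R$ be the pullback of $\mek'$. In
Proposition~\ref{codes}, use $L[T,S]$, $G$ and $\lambda$ in place of $L[z]$,
$C_\nu$ and $\nu$. We obtain either (II) with $\not\mek'$ in its last clause, or
a $\mek$-monotone map that separates $G$ and has a code in $L[T,S]\cap\HC$.
\end{remark}

\begin{remark}
A footnote to Theorem 2 of \cite{ka} conjectures that (a) and (b) can be replaced
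by the existence of sharps for reals. This follows from Lemma~\ref{comp} and the
theorem of Hjorth and Kechris \cite{hk} that, given sharps, an analytic
equivalence relation either embeds $\Eo$ continuously or has a reduction $\rho$
to equality on $2^{<\omega_1}$ that is $\mathbf\Delta^1_2$ in the codes.

Indeed, assume that there is no pattern. If $F$ embedded $\Eo$ in $\approx$, then
Proposition~\ref{dich}, applied to $\{(F(a),F(b)):\neg(a\Eo b)\}$, would make
$\Eo$ smooth. So $\rho$ exists. Enlarge $z$ so that a $\Sigma_1(z)$ formula
$\vartheta(y,v)$ defines $\rho(y)=v$. Given $x$, the Shoenfield--L\'evy theorem
provides $\theta<\omega_1$ such that $x$ belongs to
\[
X=\{y:L_\theta[z,y]\models\exists v\,\vartheta(y,v)\}.
\]
The set $X$ is $\Delta^1_1$ in $z$ and any code of $\theta$. The set $X\cap[x]$ is
Borel, since it is defined by $L_\theta[z,y]\models\vartheta(y,\rho(x))$. Case (a)
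of Lemma~\ref{rep} now applies with $X\setminus[x]$ in place of
$\cN\setminus[x]$, with $y$ restricted to $X$, and with $Q$ also collapsing
$\theta$.
\end{remark}

\end{document}
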